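\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newcommand{\chie}{\chi_{=}}
\newcommand{\chies}{\chi_{=}^{*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}

\title{The sharp square-root law for equitable coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
A proper coloring is equitable if its classes differ in size by at most one. Marashdeh showed that, for fixed $\ell$, an $\ell$-colorable graph with maximum degree $\Delta$ and many vertices has an equitable coloring with $O(\ell^{3/2}\sqrt{\Delta/\ln\Delta})$ colors, and asked for the correct dependence on $\ell$. We determine it, together with the leading constant. Among $\ell$-colorable graphs of order $n$, as $\Delta/\ell$ and $n/\Delta$ tend to infinity, the largest equitable chromatic number is $(1+o(1))\sqrt{2(\ell-1)\Delta/\ln(\Delta/\ell)}$, and the largest equitable chromatic threshold is $(1+o(1))\sqrt{2\ell\Delta/\ln(\Delta/\ell)}$. We also find the order of the largest equitable chromatic number under the hypothesis $n\ge\zeta\Delta$, for every fixed $\zeta>1$ and all $2\le\ell\le\Delta$. It is $\sqrt{\ell\Delta/\ln(2\Delta/\ell)}$ when $\zeta>2$, and a term $\sqrt\Delta$ must be added when $\zeta\le2$. The latter disproves a conjecture of Marashdeh.
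\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple. An \emph{equitable $k$-coloring} of $G$ is a partition of $V(G)$ into $k$ independent sets, the \emph{classes}, each of size $\floor{n/k}$ or $\ceil{n/k}$, where $n:=|V(G)|$. The \emph{equitable chromatic number} $\chie(G)$ is the smallest $k$ for which one exists. The \emph{equitable chromatic threshold} $\chies(G)$ is the smallest $k$ such that one exists with $k$ colors and with every larger number of colors. Thus $\chie\le\chies$.

Hajnal and Szemer\'edi~\cite{HS} proved that $\chies(G)\le\Delta+1$ for every graph of maximum degree $\Delta$. A version with prescribed class sizes, conjectured by Kuchukova, Perkins and Povill~\cite{KPP}, was recently proved by Birken~\cite{Birken}. Bounding the chromatic number does not by itself remove the linear dependence on $\Delta$: the star $K_{1,\Delta}$ has $\chie>\Delta/2$, and $K_{\Delta,\Delta}$ has $\chies=\Delta+1$ for odd $\Delta$. Both examples have at most $2\Delta$ vertices, and larger graphs behave better. For instance, Kostochka, Nakprasit and Pemmaraju~\cite{KNP} showed that $d$-degenerate graphs with $n\ge15\Delta$ satisfy $\chies\le16d$.

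Marashdeh~\cite{Mar} studied the corresponding problem with the chromatic number in place of the degeneracy. Put
\[
f_{\ell,\zeta}(\Delta):=\max\bigl\{\chie(G):\ \chi(G)\le\ell,\ \Delta(G)=\Delta,\ |V(G)|\ge\zeta\Delta\bigr\},
\]
and define $f^*_{\ell,\zeta}(\Delta)$ in the same way with $\chies$. The main results of~\cite{Mar} are that, for fixed $\zeta>\ell\ge2$ and large $\Delta$,
\begin{equation}\label{eq:old}
\frac13\sqrt{\frac{(\ell-1)\Delta}{\ln\Delta}}\;\le\;f_{\ell,\zeta}(\Delta)\;\le\;\bigl(\Gamma(\ell,\zeta)+o(1)\bigr)\sqrt{\frac{\Delta}{\ln\Delta}},
\end{equation}
where $\Gamma(\ell,\zeta)$ decreases to $2\sqrt2\,\ell\sqrt{\ell-1}$ as $\zeta\to\infty$. An upper bound of order $\ell^{3/2}\sqrt{\Delta/\ln\Delta}$ is shown to persist for $\ell\le(\Delta/\ln\Delta)^{1/3}$ and $\zeta\ge3\ell$. For the threshold, \cite{Mar} gives $f^*_{\ell,\zeta}(\Delta)=O_{\ell,\zeta}(\sqrt\Delta)$ when $\zeta>2\ell$, and for bipartite graphs it gives $f_{2,\zeta}(\Delta)=O_\zeta(\sqrt\Delta)$ for every $\zeta>1$. To our knowledge these are the best previous bounds. They leave the following problems, raised in~\cite[Section~7]{Mar}.

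\begin{question}\label{q:main}
Which power of $\ell$ is correct in \eqref{eq:old}? What is the leading constant? How large must $\zeta$ be for a bound of order $\sqrt{\Delta/\ln\Delta}$ to hold?
\end{question}

Our main theorem gives the power $\ell^{1/2}$. Its hypothesis on the order does not involve $\ell$, it allows $\ell$ to be as large as a small multiple of $\Delta$, and it applies to arbitrary class sizes.

\begin{theorem}[Prescribed sizes]\label{thm:main}
For all $\zeta>2$ and $\eps>0$ there is $D_0$ with the following property. Let $\ell\ge2$, let $G$ be an $\ell$-colorable graph with maximum degree $\Delta\ge D_0\ell$ and order $n\ge\zeta\Delta$, and put
\[
K:=(1+\eps)\sqrt{\frac{\zeta}{\zeta-2}\cdot\frac{2\ell\Delta}{\ln(\Delta/\ell)}}\,.
\]
If $s_1,\dots,s_k$ are positive integers with sum $n$, none exceeding $\ceil{n/K}$, then $V(G)$ has a partition into independent sets of sizes $s_1,\dots,s_k$. In particular, $\chies(G)\le\ceil K$.
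\end{theorem}

The condition $\zeta>2$ is best possible, as $K_{\Delta,\Delta}$ shows. When a single number of colors is wanted and $n/\Delta$ is large, $\ell$ can be replaced by $\ell-1$.

\begin{theorem}[One number of colors]\label{thm:single}
For every $\eps>0$ there is $D_0$ such that, for all $\ell\ge2$, every $\ell$-colorable graph $G$ with maximum degree $\Delta\ge D_0\ell$ and order $n\ge D_0\Delta$ satisfies
\[
\chie(G)\;\le\;(1+\eps)\sqrt{\frac{2(\ell-1)\Delta}{\ln(\Delta/\ell)}}\,.
\]
\end{theorem}

Both constants are attained.

\begin{theorem}[Lower bounds]\label{thm:lower}
For every $\eps>0$ there is $D_0$ such that, for all $\ell\ge2$, $\Delta\ge D_0\ell$ and $\zeta>1$,
\[
f_{\ell,\zeta}(\Delta)\ge(1-\eps)\sqrt{\frac{2(\ell-1)\Delta}{\ln(\Delta/\ell)}}
\qquad\text{and}\qquad
f^*_{\ell,\zeta}(\Delta)\ge(1-\eps)\sqrt{\frac{2\ell\Delta}{\ln(\Delta/\ell)}}\,.
\]
\end{theorem}

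The three theorems together determine both extremal functions asymptotically.

\begin{corollary}\label{cor:sharp}
As $\min\{\zeta,\Delta/\ell\}\to\infty$, uniformly in $\ell\ge2$,
\[
f_{\ell,\zeta}(\Delta)=(1+o(1))\sqrt{\frac{2(\ell-1)\Delta}{\ln(\Delta/\ell)}}
\qquad\text{and}\qquad
f^*_{\ell,\zeta}(\Delta)=(1+o(1))\sqrt{\frac{2\ell\Delta}{\ln(\Delta/\ell)}}\,.
\]
\end{corollary}

For bipartite graphs of large order, the coefficient of $\sqrt{\Delta/\ln\Delta}$ is therefore $\sqrt2$ for $\chie$ and $2$ for $\chies$; the bounds \eqref{eq:old} placed the former between $\frac13$ and $4\sqrt2$. If constant factors are ignored, every restriction on the parameters can be removed.

\begin{theorem}[The whole range]\label{thm:order}
Fix $\zeta>1$. Uniformly over $2\le\ell\le\Delta$,
\[
f_{\ell,\zeta}(\Delta)=
\begin{cases}
\Theta_\zeta\Bigl(\sqrt{\ell\Delta/\ln(2\Delta/\ell)}\Bigr)&\text{if }\zeta>2,\\[4pt]
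\Theta_\zeta\Bigl(\sqrt{\ell\Delta/\ln(2\Delta/\ell)}+\sqrt\Delta\Bigr)&\text{if }1<\zeta\le2 .
\end{cases}
\]
For $\zeta>2$ the same estimate holds for $f^*_{\ell,\zeta}(\Delta)$.
\end{theorem}

Conjecture~7.1 of~\cite{Mar} asserts that $f_{2,\zeta}(\Delta)=O_\zeta(\sqrt{\Delta/\ln\Delta})$ for all $\zeta>1$. By Theorem~\ref{thm:order} it fails throughout $1<\zeta\le2$, which is the entire range not covered by \eqref{eq:old}. The theorem also shows that graphs with $n\ge\zeta\Delta$ have $\chie=o(\Delta)$ as soon as $\chi=o(\Delta)$.

\subsection*{Method}
We use the anchored classes of~\cite{Mar}: almost all of a class lies in one part of a proper $\ell$-coloring, and its few remaining vertices, the \emph{anchors}, come from another part. The idea of choosing the anchors at random, which gains a logarithm, is also from~\cite[Lemma~5.1]{Mar}. Related estimates occur in the work of Feige and Kogan~\cite{FK}, Axenovich, Sereni, Snyder and Weber~\cite{ASSW}, and Chakraborti~\cite{Cha} on balanced independent sets and colorings.

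Heuristically, each of the $k$ classes can carry $(n/\Delta)\ln(k/\ell)$ anchors, and each of the $\ell$ parts may have to dispose of $n/k$ vertices. Equating supply and demand gives $k^2\ln(k/\ell)=\ell\Delta$, which is the constant of Theorem~\ref{thm:main}. To reach it, almost every class must be available to carry anchors, whereas~\cite{Mar} completes its mixed classes inside the largest part only. The obstacle is that the vertices assigned to each part must then add up to a whole number of classes. We overcome it by merging parts into groups, spending at most about one class of capacity on each merge. When no further merge is possible, we arrange the groups in a cycle and rotate it at random. For Theorem~\ref{thm:single} we show instead that the achievable changes in the part sizes contain a large simplex, and choose $k$ so that the required change lies in it.

\subsection*{Notation}
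We write $\Delta:=\Delta(G)$ and
\[
D:=\Delta/\ell,\qquad z:=n/\Delta,\qquad \Lambda:=\tfrac12\ln D .
\]
The \emph{parts} $V_1,\dots,V_\ell$ are the classes, possibly empty, of a fixed proper $\ell$-coloring. The number of edges between disjoint sets $X$ and $Y$ is $e(X,Y)$. We put $x_+:=\max\{x,0\}$ and write $\{x\}$ for the fractional part of a real number $x$.

\subsection*{Organization}
Section~\ref{sec:tools} develops the tools shared by all the upper bounds. Section~\ref{sec:upper} proves Theorem~\ref{thm:main} and treats graphs with $\zeta\le2$. Section~\ref{sec:lower} proves Theorems~\ref{thm:lower} and~\ref{thm:order}, and Section~\ref{sec:single} proves Theorem~\ref{thm:single}. Section~\ref{sec:concl} lists what remains open.

\section{The absorption lemma}\label{sec:tools}

The following conventions hold here and in Sections~\ref{sec:upper} and~\ref{sec:single}. Fix constants $\zeta>1$, $C\ge2$ and $0<\eta<\frac1{10}(1-1/\zeta)$, and put $\sigma:=1/\zeta+4\eta$. Let $G$ be $\ell$-colorable with $n\ge\zeta\Delta$. Let $Q$ be a positive integer, which will bound the class sizes, and let $\omega$ be real. We put
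\[
\kappa:=\frac{n^2\Lambda}{\Delta Q^2},\qquad b:=\floor*{\frac n{\ell\omega}},
\qquad\text{and assume}\qquad
\frac\ell C\le\kappa\le C\ell,\quad \ln^2D\le\omega\le\ln^CD .
\]
Asymptotic notation refers to $D\to\infty$, with implied constants and rates depending only on $\zeta$, $C$ and $\eta$. All lemmas involving $G$ are asserted for sufficiently large $D$. The definitions give
\begin{equation}\label{eq:scales}
Q=\Theta\bigl(z\sqrt{D\ln D}\bigr),\qquad b/Q=D^{1/2-o(1)},\qquad \ell Q\le\ell b=o(n).
\end{equation}

A \emph{size sequence} is an infinite sequence of integers in $[1,Q]$. To \emph{build classes} from it is to choose disjoint independent sets whose sizes are its successive terms. A finite list of sizes is turned into a size sequence by appending ones. The appended terms are not reached as long as the number of vertices used is at most the sum of the list.

A \emph{block} is an independent set of $b$ vertices. For a block $B$ and a nonempty set $Y$ disjoint from it, put
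\[
P(B,Y):=\frac{z\,e(B,Y)}{b\,|Y|},\qquad \psi(B,Y):=\frac1{P(B,Y)+\eta}-\frac1\zeta-3\eta .
\]
The \emph{capacity} $c(B,Y)$ is $\frac{\kappa b}n\psi(B,Y)$ if $\psi(B,Y)\ge\eta$, and is $0$ otherwise. Every nonzero capacity lies in $[\eta^2\gamma,\gamma]$, where
\[
\gamma:=\frac{\kappa b}{\eta n}=O(1/\omega).
\]
The next lemma says that $c(B,Y)$ counts, in units of $Q$, vertices of $Y$ that $B$ can absorb as anchors.

\begin{lemma}[Absorption lemma]\label{lem:absorb}
Let $B$ be a block, let $Y$ be a nonempty independent set disjoint from $B$, and let $Y'\subseteq Y$. Let $g$ be an integer with $0\le g\le\ceil{Qc(B,Y)}$ and $|Y'|-g\ge(1-\eta^2)|Y|$. From any size sequence one can build classes inside $B\cup Y'$ that together contain exactly $g$ vertices of $Y'$.
\end{lemma}

\begin{proof}
We may assume $g\ge1$, so that $c(B,Y)>0$. For $v\in B$ let $P(v):=z|N(v)\cap Y|/|Y|$; the mean of these numbers is $P(B,Y)$. List $B$ as $v_1,\dots,v_b$ in nondecreasing order of $P(v)$, and put
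\[
w_i:=\frac{z\Lambda}Q\Bigl(\frac1{P(v_i)+\eta}-\frac1\zeta-2\eta\Bigr)_+\quad(i\le b),\qquad w_i:=0\quad(i>b).
\]
This sequence is nonincreasing, and $w_1\le z\Lambda/(\eta Q)<1$. Let $M:=\ceil{\eta^2b}$. By \eqref{eq:scales}, $\ln(M/Q)=(1-o(1))\Lambda$.

Suppose the classes built so far contain $u$ vertices of $B$ and $g'<g$ vertices of $Y'$, and that $w:=w_{u+M}>0$. Let $s$ be the next size and put $\rho:=\min\{\ceil{ws},g-g'\}$, so that $1\le\rho\le s$. Draw $\rho$ anchors at random, without replacement, from the unused vertices of $Y'$. At least $M$ unused vertices $v\in B$ have $P(v)\le P^*:=P(v_{u+M})$. Whatever the earlier draws were, a draw is adjacent to a given such $v$ with probability at most $p:=P^*/((1-\eta^2)z)$. If $p>0$, then
\[
\frac{1-p}p=z\Bigl(\frac{1-\eta^2}{P^*}-\frac1z\Bigr)\ge z\Bigl(\frac1{P^*+\eta}-\eta-\frac1\zeta\Bigr)=\frac{wQ}\Lambda+\eta z .
\]
In particular $p<1$. Since $wQ\le z\Lambda/\eta$, we obtain
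\[
\frac{1-p}p\ln\frac MQ\;\ge\;wQ+(\eta-o(1))z\Lambda\;\ge\;wQ+1\;\ge\;\rho .
\]
Hence $(1-p)^\rho\ge\exp(-\rho p/(1-p))\ge Q/M$, and this bound is trivial if $p=0$. So for some choice of anchors at least $Q$ unused vertices of $B$ have no neighbor among the anchors. Complete the class with $s-\rho$ of them.

This step increases $u$ by $s-\rho$. Unless it makes $g'=g$, it increases $g'$ by $\rho\ge ws\ge\sum_{i=u+M}^{u+M+s-\rho-1}w_i$. Thus $g'\ge\sum_{i=M}^{u+M-1}w_i$ as long as $g'<g$. If we reached $w_{u+M}=0$ with $g'<g$, convexity would give
\[
g'\;\ge\;\sum_{i=1}^bw_i-(M-1)\frac{z\Lambda}{\eta Q}\;\ge\;\frac{bz\Lambda}Q\,\psi(B,Y)\;=\;Qc(B,Y).
\]
As $g'$ is an integer, this contradicts $g'<g$.
\end{proof}

For a family $\cR$ of disjoint blocks, all disjoint from $Y$, put
\[
x(\cR):=\frac{|\cR|b}n,\qquad c(\cR,Y):=\sum_{B\in\cR}c(B,Y),\qquad d(\cR,Y):=\frac bn\sum_{B\in\cR}\bigl(P(B,Y)+\eta\bigr).
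\]
We always have $c(B,Y)\ge\frac{\kappa b}n\bigl((P(B,Y)+\eta)^{-1}-\sigma\bigr)$. Since $1/u\ge2t-t^2u$ for $u>0$, it follows that
\begin{equation}\label{eq:tangent}
c(\cR,Y)/\kappa\;\ge\;(2t-\sigma)\,x(\cR)-t^2\,d(\cR,Y)\qquad\text{for every real }t .
\end{equation}

We shall divide the vertices among three tasks. This is a standard use of the Lov\'asz local lemma (see~\cite{AS}).

\begin{lemma}\label{lem:split}
Let $\alpha_1,\alpha_2,\alpha_3\ge0$ have sum $1$. There is a partition $V(G)=W_1\cup W_2\cup W_3$ such that $|W_i|=(\alpha_i+o(1))n$ and every vertex has at most $(\alpha_i+o(1))\Delta$ neighbors in $W_i$, for each $i$.
\end{lemma}

\begin{proof}
Let $h:=\ceil{\ln\Delta}$. Cut $V(G)$ into sets of size $h$ and at most one smaller set. Independently for each set, label its vertices by a uniformly random injection into $[h]$. The number of neighbors of $v$ with a given label is a sum of at most $\Delta$ independent indicators, with mean at most $\Delta/h$. By Hoeffding's inequality, the event that it exceeds $\Delta/h+\Delta^{2/3}$ for some label has probability at most $h\exp(-2\Delta^{1/3})$. This event is mutually independent of all but at most $h\Delta^2$ of the corresponding events for other vertices, so by the local lemma all of them can be avoided. Each label is used $n/h+O(1)$ times. Assign $\alpha_ih+O(1)$ labels to $W_i$.
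\end{proof}

\subsection*{The frame}
Call a part \emph{large} if it has at least $b$ vertices, and \emph{small} otherwise. Let the large parts be $V_1,\dots,V_m$; note that $m\ge1$. In each large part fix a \emph{donor} $Y_i\subseteq V_i$ of size $b$. Apply Lemma~\ref{lem:split} with $\alpha_3=\eta$ and with $\alpha_1,\alpha_2$ to be specified in each application. For each $i\le m$, cut as many disjoint blocks as possible out of $(V_i\setminus Y_i)\cap W_1$, and let $\cB$ be the family of all these blocks. Define $\cA$ in the same way from $W_2$.

The small parts, the donors and the remainders of the cutting contain $O(\ell b)=o(n)$ vertices. Also, $\frac bn\sum_{B\in\cB}P(B,Y)=e(\bigcup\cB,Y)/(\Delta|Y|)$. Consequently
\begin{equation}\label{eq:frame}
x(\cB)=\alpha_1+o(1),\qquad d(\cB,Y)\le(1+\eta)\alpha_1+o(1)
\end{equation}
for every nonempty $Y$ disjoint from the blocks. The same holds for $\cA$ with $\alpha_2$. We abbreviate $c(\cR,Y_j)$ and $d(\cR,Y_j)$ to $c(\cR,j)$ and $d(\cR,j)$.

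The next two lemmas dispose of the small parts.

\begin{lemma}[Small parts]\label{lem:small}
Suppose that
\begin{equation}\label{eq:smallcond}
\kappa\alpha_2(1-\eta-\sigma)\;\ge\;\ell-m+\eta\ell/2 .
\end{equation}
From any size sequence one can build classes covering all but $O(Q/\omega)$ vertices of each small part. Each class either lies inside a small part, or consists of $o(Q)$ anchors from one small part and vertices of one block of $\cA$. There are at most $\ell Q$ anchors in total.
\end{lemma}

\begin{proof}
First build classes inside each small part until fewer than $Q$ of its vertices are unused. At most $(\ell-m)Q$ vertices of small parts remain. Call a set \emph{eligible} if it consists of at least $\eta^{-2}\ceil{Q\gamma}=O(Q/\omega)$ unused vertices of a single small part. Go through the blocks $B\in\cA$ in turn, stopping if no set is eligible. For each, choose an eligible $Y$ maximizing $c(B,Y)$, and let $B$ absorb $\ceil{Qc(B,Y)}=o(Q)$ vertices of $Y$ by Lemma~\ref{lem:absorb}.

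Suppose some set $Y$ is eligible at the end. It was then eligible at every step. By \eqref{eq:tangent} with $t=1$ and by \eqref{eq:frame}, the number of vertices absorbed is at least
\[
Qc(\cA,Y)\;\ge\;Q\bigl(\kappa\alpha_2(1-\eta-\sigma)-o(\ell)\bigr)\;>\;(\ell-m)Q,
\]
which is impossible.
\end{proof}

\begin{lemma}[Cleanup]\label{lem:clean}
Let $Z$ consist of $O(Q/\ln^2D)$ vertices from each small part. From any size sequence one can build classes covering $Z$, each consisting of vertices of $Z$ and vertices of a single set $(V_i\setminus Y_i)\cap W_3$ with $i\le m$.
\end{lemma}

\begin{proof}
For a class of size $s$, take as anchors $\ceil{zs/(4Q)}\le s$ unused vertices of $Z$ from one small part, or all the unused vertices of $Z$ in that part if there are fewer. Their number is at most $\ceil{z/4}\le\max\{1,z/2\}\le\theta z$, where $\theta:=\max\{1/\zeta,1/2\}<1$. They therefore have at most $(\theta\eta+o(1))n$ neighbors in $W_3$.

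With at most one exception per small part, a class is at most $4Q/z$ times as large as its anchor set. So the total size of the classes is at most $4Q|Z|/z+\ell Q=o(n)$, because $\ell Q^2/z=O(n\ln D)$. At every step, then, at least $((1-\theta)\eta-o(1))n\ge\ell Q$ vertices of the sets $(V_i\setminus Y_i)\cap W_3$ are unused and have no neighbor among the anchors. Some $Q$ of them lie in one part, and we complete the class from these.
\end{proof}

We say that the small parts have been \emph{cleared} once they are covered by classes that avoid all donors and all blocks of $\cB$. Under \eqref{eq:smallcond}, Lemmas~\ref{lem:small} and~\ref{lem:clean} achieve this with any size sequence. We then write $n_i\ge b$ for the number of unused vertices of $V_i$, for $i\le m$.

It remains to move vertices between the large parts. A \emph{transfer} of $g$ vertices from $Y_j$ to a family $\cR\subseteq\cB$ is permitted if no block of $\cR$ lies in $V_j$ and $0\le g\le\ceil{Qc(\cR,j)}$. For each transfer we fix integers $0\le g(B)\le\ceil{Qc(B,j)}$, $B\in\cR$, with sum $g$. A \emph{plan} is a set of permitted transfers to pairwise disjoint families that draws at most $\eta^2b$ vertices in total from each donor. The \emph{adjusted size} of $V_i$ is $n_i$, plus the sum of $g(B)$ over the blocks in $V_i$, minus the number of vertices drawn from $Y_i$. It is always positive.

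\begin{lemma}[Assembly]\label{lem:assemble}
Suppose the small parts have been cleared and a plan is given. Assign to each large part a list of integers in $[1,Q]$ whose sum is its adjusted size. Then the unused vertices can be partitioned into independent sets with exactly the listed sizes.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:absorb} to each block $B$ of the plan in turn. Take $Y$ to be its donor, $Y'$ the unused part of $Y$, and $g=g(B)$, and use the next sizes on the list of the part $V_i$ containing $B$. The classes built from that list use only vertices of blocks in $V_i$, which avoid $Y_i$, and the anchors allotted to those blocks. Their total size is thus at most the adjusted size of $V_i$, and the list does not run out. At the end, the number of unused vertices of $V_i$ equals the sum of the remaining sizes on its list. These vertices are independent and may be divided arbitrarily.
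\end{proof}

\section{The prescribed-size bound}\label{sec:upper}

A family of blocks with capacity $1$ for a donor can correct any discrepancy smaller than one class. Two sets of parts joined by such a family therefore behave like a single part. The following lemma creates these links for as long as it can. Its key property is (L2): each link costs only about one unit of capacity, even when the cost is measured against the donors that matter at the end.

\begin{lemma}[Linking lemma]\label{lem:link}
There are a partition of $[m]$ into $r\ge1$ \emph{groups}, a \emph{root} $u_I\in I$ for each group $I$, and a family $\cR^*\subseteq\cB$ of \emph{reserved} blocks with the following properties. Here $\cF_I$ is the family of unreserved blocks of $\cB$ lying in the parts of $I$.
\begin{enumerate}
\item[\textup{(L1)}] $c(\cF_I,u_J)<1$ for all distinct groups $I,J$.
\item[\textup{(L2)}] $c(\cR^*,u_J)\le m-r+o(\ell)$ for every group $J$.
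\item[\textup{(L3)}] Suppose the small parts have been cleared, and a plan is given that uses no reserved block and draws at most $Q$ vertices from each donor. Assign to each group a list of integers in $[1,Q]$ whose sum is the total adjusted size of its parts. Then the unused vertices can be partitioned into independent sets with exactly the listed sizes.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N:=\floor{\eta^2b/Q}-1$, which tends to infinity. We keep each group as an ordered list, starting from singletons and with no block reserved. An index is \emph{exhausted} once it has served as the donor of $N$ links.

Suppose some group $I$ has a family $\cR\subseteq\cF_I$ such that $c(\cR,j)\ge1$ for some unexhausted $j\notin I$. Choose $\cR$ inclusion-minimal with this property, where $j$ is allowed to vary with $\cR$. Reserve $\cR$ and record a \emph{link} from $j$ to $\cR$. If $J$ is the group of $j$, replace $I$ and $J$ by the list $J$ followed by the list $I$. Repeat until no such step is possible; there are then $m-r$ links. A group with $t$ members contains the donors of exactly $t-1$ links, so it has an unexhausted member. Let the first such member be its root. Then (L1) holds because the process has stopped.

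For (L2), let $u$ be a root, so that $u$ was never exhausted. Consider one step, with $I$, $\cR$ and $j$ as above. If $u\notin I$, minimality gives $c(\cR,u)\le1+\gamma$. If $u\in I$, we use a cruder estimate. Minimality shows that $c(\cR,j)\le1+\gamma\le2$ and that every block of $\cR$ has nonzero capacity for $Y_j$. Hence $c(\cR,u)\le\eta^{-2}c(\cR,j)\le2\eta^{-2}$. Each step with $u\in I$ increases the number of indices preceding $u$ in its list, and no step decreases it. At the end all these indices are exhausted, so there are at most $m/N$ of them. Therefore
\[
c(\cR^*,u)\;\le\;(m-r)(1+\gamma)+2\eta^{-2}m/N\;=\;m-r+o(\ell).
\]

For (L3), undo the merges in reverse order. We maintain the property that the list of each current group sums to its total adjusted size. To undo the merge of $I$ and $J$, take the shortest initial segment of their joint list whose sum is at least the total adjusted size of $I$. The excess $g$ satisfies $0\le g<Q$. Add to the plan a transfer of $g$ vertices along the link of this merge, give the segment to $I$, and give the rest of the list to $J$. The property is preserved, and no donor ever loses more than $(N+1)Q\le\eta^2b$ vertices. When all groups are singletons, apply Lemma~\ref{lem:assemble}.
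\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Take $Q:=\ceil{n/K}$ and $\omega:=\ln^2D$. Then $\kappa=(1-o(1))(1+\eps)^2\ell\zeta/(\zeta-2)$, and $1-\eta-2\sigma=1-2/\zeta-9\eta$. Choose $\eta$ so small that $(1-3\eta)\kappa(1-\eta-2\sigma)\ge\ell$ for large $D$, and put
\[
\alpha_1:=(1-3\eta)\frac m\ell+\eta,\qquad \alpha_2:=(1-3\eta)\frac{\ell-m}\ell+\eta .
\]
Then \eqref{eq:smallcond} holds, and
\begin{equation}\label{eq:largecond}
\kappa\alpha_1(1-\eta-2\sigma)\;\ge\;m+\eta\ell .
\end{equation}
Clear the small parts using the list $s_1,\dots,s_k$. The remaining sizes sum to $n':=\sum_{i\le m}n_i$. Apply Lemma~\ref{lem:link}. If $r=1$, then (L3) with the empty plan finishes the proof. So assume $r\ge2$, and write $c_{IJ}:=c(\cF_I,u_J)$ for distinct groups $I,J$.

\emph{Step 1: the unreserved capacity.} We claim that
\begin{equation}\label{eq:claim}
\sum_{I\ne J}c_{IJ}\;>\;(r-1)^2 .
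\end{equation}
Suppose not. Let $\cF:=\cB\setminus\cR^*$ and $t:=(r-1)/r\ge\frac12$. Apply \eqref{eq:tangent} to $\cF\setminus\cF_J$ and the donor of $u_J$, average over $J$, and divide by $t^2$. The mean of $x(\cF\setminus\cF_J)$ is $t\,x(\cF)$, and the mean of $c(\cF\setminus\cF_J,u_J)$ is at most $(r-1)^2/r=t^2r$. Hence
\[
\frac1r\sum_Jd(\cF\setminus\cF_J,u_J)\;\ge\;\Bigl(2-\frac\sigma t\Bigr)x(\cF)-\frac r\kappa\;\ge\;(2-2\sigma)x(\cF)-\frac r\kappa .
\]
By \eqref{eq:tangent} with $t=1$ and by (L2), every $J$ satisfies
\[
d(\cR^*,u_J)\;\ge\;(2-2\sigma)x(\cR^*)-\frac{m-r}\kappa-o(1).
\]
Adding these and using \eqref{eq:frame}, we get $(1+\eta)\alpha_1\ge(2-2\sigma)\alpha_1-m/\kappa-o(1)$. This contradicts \eqref{eq:largecond}, and \eqref{eq:claim} follows.

\emph{Step 2: a cyclic order.} In a uniformly random cyclic order of the groups, $J$ follows $I$ with probability $1/(r-1)$. By \eqref{eq:claim} there is thus a cyclic order, with successor map $I\mapsto I^+$, such that
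\begin{equation}\label{eq:cycle}
\sum_I\bigl(1-c_{II^+}\bigr)\;<\;1 .
\end{equation}

\emph{Step 3: a random rotation.} Mark points of the cycle $\mathbb Z_{n'}$ so that the gaps between consecutive marks are the remaining sizes. Starting at a uniformly random point, lay the groups around $\mathbb Z_{n'}$ in the chosen order, as consecutive arcs of lengths $n_I:=\sum_{i\in I}n_i>Q$. Let $g_I\ge0$ be the forward distance from the common endpoint of the arcs of $I$ and $I^+$ to the first mark at or after it.

That endpoint is uniformly distributed. Within a gap of length $s\le Q$, the distance takes each of the values $0,\dots,s-1$ once. Since $c_{II^+}<1$, at least $c_{II^+}s$ of these values are at most $Qc_{II^+}$. So $g_I>Qc_{II^+}$ has probability at most $1-c_{II^+}$. By \eqref{eq:cycle}, some starting point gives $g_I\le Qc_{II^+}$ for all $I$.

For each $I$, transfer $g_I$ vertices from the donor of $u_{I^+}$ to $\cF_I$. This moves every endpoint forward to a mark. The total adjusted size of a group is now the sum of the gaps in its shifted arc, and (L3) gives the required partition.

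Finally, for $K\le k\le n$ the sizes of an equitable $k$-coloring lie in $[1,Q]$, and for $k>n$ an equitable $k$-coloring exists trivially. Hence $\chies(G)\le\ceil K$.
\end{proof}

\subsection*{Graphs of small order}
For $\zeta\le2$ the cycle need not exist. However, every group has linear size, so the groups can be colored separately with classes of order $\sqrt n$. For two parts, this arithmetic step appears in~\cite[Lemma~3.4]{Mar}.

\begin{proposition}\label{prop:little}
Fix $\zeta>1$. If $\ell\ge2$ and $D$ is sufficiently large, then every $\ell$-colorable graph with $n\ge\zeta\Delta$ satisfies $\chie(G)=O_\zeta\bigl(\sqrt{\ell\Delta/\ln D}+\sqrt\Delta\bigr)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main} we may assume $n<3\Delta$. Fix any admissible $\eta$, and put $\omega:=\ln^2D$, $\alpha_1=\alpha_2:=(1-\eta)/2$ and $\mu:=\alpha_1(1-\eta-\sigma)>0$. Choose $Q$ so that $\kappa=(4/\mu+o(1))\ell$. Then \eqref{eq:smallcond} holds.

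Apply Lemma~\ref{lem:link} and let $J$ be a group. By (L1) and (L2), $c(\cB\setminus\cF_J,u_J)\le\ell+o(\ell)$. On the other hand, \eqref{eq:tangent} with $t=1$ and \eqref{eq:frame} give
\[
c(\cB\setminus\cF_J,u_J)/\kappa\;\ge\;\mu-2x(\cF_J)-o(1).
\]
Hence $x(\cF_J)\ge\mu/4$.

Put $q:=\min\{Q-1,\floor{\sqrt{\mu n/4}}\}$ and clear the small parts with classes of size $q$. Each group then has at least $\mu n/4\ge q^2$ unused vertices. Every integer that is at least $q^2$ is a sum of terms equal to $q$ or $q+1$. So (L3), with the empty plan, completes a coloring whose classes all have size $q$ or $q+1$. It has at most $n/q=O_\zeta(n/Q+\sqrt n)$ classes, and $n/Q=\sqrt{\kappa\Delta/\Lambda}$.
\end{proof}

\section{The lower bounds}\label{sec:lower}

The examples for Theorem~\ref{thm:lower} come from random multipartite graphs, in which a large independent set lies almost entirely in one part. The first example below refines the construction of~\cite[Section~4]{Mar}, which also uses $\ell-1$ parts too small to fill a class.

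\begin{lemma}\label{lem:random}
Fix $\ell\ge2$ and $0<\eta<1$, and let $\Delta$ be sufficiently large. Let $n\ge2\Delta$ and $\frac12\le\theta\le1$, and let $V_1,\dots,V_\ell$ partition an $n$-element set, with $n-|V_i|\le\theta n$ for all $i$. There is a graph of maximum degree at most $\Delta$, in which each $V_i$ is independent, such that every independent set $S$ with $|S|\ge2\ell n/\sqrt\Delta$ satisfies
\[
|S\setminus V_i|\;\le\;\rho:=(1+\eta)\,\theta\,\frac{n\ln\Delta}{2\Delta}\qquad\text{for some }i .
\]
\end{lemma}

\begin{proof}
Join vertices in different parts independently with probability $p:=(1-\eta/4)\Delta/(\theta n)$. By Chernoff's bound, a given vertex has degree above $\Delta$ with probability $e^{-\Omega(\Delta)}$. By Markov's inequality, the set $X$ of such vertices has size at most $n/\Delta$ with probability $1-o(1)$.

Put $s:=\ceil{n/\sqrt\Delta}$ and $t:=\ceil{(1+\eta/4)\ln\Delta/(2p)}$. Then $t\ln(en/t)=O(n\ln^2\Delta/\Delta)=o(s)$. The expected number of ways to choose a part, $s$ vertices in it and $t$ vertices outside it, with no edge between the two sets, is at most
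\[
\ell\Bigl(\frac{en}s\Bigr)^s\Bigl(\frac{en}t\Bigr)^te^{-pst}\;\le\;\exp\Bigl(O(s)-\frac\eta8s\ln\Delta\Bigr)=o(1).
\]
Fix an outcome with no such choice and with $|X|\le n/\Delta$, and delete all edges meeting $X$. If $S$ is as in the statement, then $S\setminus X$ was independent before the deletion and has at least $s$ vertices in some $V_i$. Hence $|S\setminus V_i|\le t-1+n/\Delta\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:lower}}]
Let $\eta$ be small in terms of $\eps$, and put $\ell_0:=\ceil{1/\eta}$. Below, $n$ may be taken arbitrarily large, so the value of $\zeta$ plays no role. It is enough to obtain maximum degree at most $\Delta$. Indeed, we can then add edges between parts until the maximum degree equals $\Delta$, and this creates no new colorings. In Steps~1 and~2, $\ell$ is fixed, so $\ln D=(1+o(1))\ln\Delta$. These steps settle the finitely many values $\ell<\ell_0^2$.

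\emph{Step 1: the bound on $f$.} Put $K:=(1-2\eta)\sqrt{2(\ell-1)\Delta/\ln\Delta}$. Apply Lemma~\ref{lem:random} with $\theta=1$ and $|V_1|=\dots=|V_{\ell-1}|=a:=\ceil{(1-\eta)n/K}$, and let $A:=V_1\cup\dots\cup V_{\ell-1}$. For large $\Delta$, the number $\floor{n/K}$ exceeds both $2\ell n/\sqrt\Delta$ and $a+\rho$. Consequently
\begin{equation}\label{eq:obstruction}
|S\cap A|\le\rho\quad\text{for every independent set $S$ with }|S|\ge\floor{n/K}.
\end{equation}
But $K\rho=(1+\eta)(1-2\eta)^2(\ell-1)n/K<|A|$. An equitable coloring with at most $K$ classes therefore cannot cover $A$.

\emph{Step 2: the bound on $f^*$.} Apply Lemma~\ref{lem:random} with $\ell$ equal parts and $\theta=1-1/\ell$. Let $k$ be the largest integer with $k\equiv1\pmod\ell$ and $k\le(1-\eta)\sqrt{2\ell\Delta/\ln\Delta}$. In an equitable $k$-coloring, each class has at least $n/k-1-\rho$ vertices in some part. One part must play this role for at least $(k+\ell-1)/\ell$ classes. Hence $n\ge(k+\ell-1)(n/k-1-\rho)$, which gives $(\ell-1)n/k\le(1+o(1))k\rho$. Thus
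\[
k^2\;\ge\;\frac{1-o(1)}{1+\eta}\cdot\frac{2\ell\Delta}{\ln\Delta},
\]
contrary to the choice of $k$. So $\chies>k$.

\emph{Step 3: large $\ell$.} For $\ell\ge\ell_0^2$, put $t:=\floor{\ell/\ell_0}$ and $\Delta_0:=\floor{\Delta/t}-1$. Take the graph of Step~1 with parameters $\ell_0$ and $\Delta_0$, and let $n$, $K$, $A$ and $\rho$ refer to it. Replace each vertex by a clique of size $t$ and each edge by a complete join. The result is $\ell$-colorable, has $tn$ vertices, and has maximum degree at most $\Delta$.

In an equitable coloring with at most $tK$ colors, each class projects injectively onto an independent set of size at least $\floor{n/K}$. By \eqref{eq:obstruction}, the classes cover at most $tK\rho<t|A|$ of the vertices replacing $A$, a contradiction. As $D\to\infty$ we have $t\Delta_0=(1+o(1))\Delta$ and $\ln\Delta_0=(1+o(1))\ln D$. Moreover $t(\ell_0-1)\ge(1-\eta)^2\ell$. Therefore
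\[
\chies\;\ge\;\chie\;>\;tK\;\ge\;(1-3\eta-o(1))\sqrt{2\ell\Delta/\ln D},
\]
which gives both bounds.
\end{proof}

The term $\sqrt\Delta$ in Theorem~\ref{thm:order} comes from a different obstruction, which is arithmetic.

\begin{proposition}\label{prop:counter}
For every $\Delta\ge8$ there is a bipartite graph with maximum degree $\Delta$, order $2\Delta$ and $\chie\ge4\floor{\sqrt{\Delta/8}}$.
\end{proposition}

\begin{proof}
Let $t:=\floor{\sqrt{\Delta/8}}$. Take parts $A=\{a_1,\dots,a_{\Delta-t}\}$ and $B=\{b_1,\dots,b_{\Delta+t}\}$, and join $a_i$ to $b_j$ unless $i\le j<i+t$. The maximum degree is $\Delta$, and an independent set meeting both parts has at most $2t$ vertices.

In an equitable coloring with $k<4t$ colors, the classes have size $q$ or $q+1$, where $q=\floor{2\Delta/k}\ge4t$. So each class lies in one part; say $x$ classes lie in $A$ and $y$ in $B$. Note that $\min\{x,y\}<2t$. If $y\le x$, then $|B|-|A|\le y(q+1)-xq\le y<2t$. If $y>x$, then $|B|-|A|\ge yq-x(q+1)\ge q-x>2t$. Both contradict $|B|-|A|=2t$.
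\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:order}}]
Suppose first that $D$ is sufficiently large in terms of $\zeta$. The upper bounds are Theorem~\ref{thm:main} and Proposition~\ref{prop:little}. The lower bounds are Theorem~\ref{thm:lower} and, for $\zeta\le2$, Proposition~\ref{prop:counter}.

If $D$ is bounded, all the claimed expressions are $\Theta_\zeta(\ell)$. The Hajnal--Szemer\'edi theorem gives $\chies\le\Delta+1=O_\zeta(\ell)$. The disjoint union of $K_\ell$, $K_{1,\Delta}$ and sufficiently many isolated vertices has $\chie\ge\ell$.
\end{proof}

\section{Choosing the number of colors}\label{sec:single}

For bounded $\ell$, the freedom to vary $k$ saves one unit of capacity. The proof rests on two lemmas that do not mention graphs. In the first, $\varphi_{ij}$ represents an amount moved from part $j$ to part $i$, at a cost of $a_{ij}$ per unit to part $i$.

\begin{lemma}[Simplex lemma]\label{lem:simplex}
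Let $\emptyset\ne H\subseteq[m]$, and let $a_{ij}>0$ for $i\in H$ and $j\in[m]$. Let $Z$ be the minimum of $\Phi(y):=\sum_{i\in H}(\sum_ja_{ij}y_j)^{-1}$ over probability vectors $y\in\mathbb R^m$. There is $\beta\in\mathbb R^m$, with $\sum_i\beta_i=Z/2$ and $|\beta_i|\le Z$ for all $i$, that has the following property. Whenever $\sum_iv_i=0$ and $v_i\le\beta_i$ for all $i$, there are $\varphi_{ij}\ge0$, vanishing for $i\notin H$, such that
\[
\sum_j(\varphi_{ij}-\varphi_{ji})=v_i\quad(i\in[m]),\qquad \sum_ja_{ij}\varphi_{ij}\le1\quad(i\in H).
\]
\end{lemma}

\begin{proof}
Let $y$ attain the minimum. Put $\xi_i:=(\sum_ja_{ij}y_j)^{-1}$ for $i\in H$ and $\xi_i:=0$ otherwise, so that $\sum_i\xi_i=Z$. Let $\beta:=\frac34\xi-\frac14Zy$. The vectors $v$ in question form a simplex with vertices $\beta-\frac12Z\mathbf e_j$, where $\mathbf e_j$ is the $j$th unit vector. By convexity it suffices to treat one vertex.

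Fix $j$ and put $\pi_i:=\xi_ia_{ij}$ for $i\in H$. The derivative of $\Phi$ at $y$ in the direction $\mathbf e_j-y$ is nonnegative, which says that $\sum_{i\in H}\xi_i\pi_i\le Z$. Hence $\sum_{i\in H}\frac14\xi_i(3-\pi_i)_+\ge Z/2$, and we may choose
\[
0\le g_i\le\tfrac14\xi_i(3-\pi_i)_+\quad(i\in H)\qquad\text{with}\qquad\sum_{i\in H}g_i=Z/2 .
\]
Put $t_i:=\frac34\xi_i-g_i\ge0$, so that $\sum_{i\in H}t_i=Z/4$. For $i\in H$ define $\varphi_{ih}:=g_i\mathbf 1_{h=j}+t_iy_h$. The row sums of $\varphi$ form the vector $\frac34\xi$, and its column sums form the vector $\frac12Z\mathbf e_j+\frac14Zy$. Their difference is the required vertex. Finally,
\[
\sum_ha_{ih}\varphi_{ih}=\frac{g_i\pi_i+t_i}{\xi_i}=\frac34+\frac{g_i}{\xi_i}(\pi_i-1)\le1,
\]
because $(3-\pi)(\pi-1)\le1$ for all real $\pi$.
\end{proof}

\begin{lemma}\label{lem:frac}
Let $0<\nu\le1$ and $\theta\in\mathbb R$. The mean of $\{k\nu+\theta\}$ over any $T$ consecutive integers $k$ is at most $\frac{1+\nu}2+\frac1{T\nu}$.
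\end{lemma}

\begin{proof}
Let $F(u):=u^2-(1+2\nu)u$, so that $-2\le F\le0$ on $[0,1]$. For $0\le u<1$ we have $F(u+\nu-1)-F(u+\nu)=2(1-u)>0$. Whether or not $u+\nu\ge1$, it follows that
\[
F(\{u+\nu\})-F(u)\;\ge\;F(u+\nu)-F(u)\;=\;\nu(2u-1-\nu).
\]
Sum this over $u=\{k\nu+\theta\}$. The left side telescopes to at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:single}}]
Assume $\eps\le1$. If $\ell$ is large in terms of $\eps$, the result follows from Theorem~\ref{thm:main}. We may therefore fix $\ell$ and let all constants depend on it. Let $\eta$ be sufficiently small in terms of $\ell$ and $\eps$, and take $\zeta:=1/\eta$, so that $\sigma=5\eta$. Put
\[
k_0:=\ceil*{(1+\eps/2)\sqrt{(\ell-1)\Delta/\Lambda}\,},\qquad Q:=\ceil{n/k_0}.
\]
Then $\kappa\ge(1+\eps)(\ell-1)$ for large $D$, and $k_0=o(Q)$.

As $\omega$ runs over the $\ell+1$ values $(\ln D)^{2+4t}$ with $0\le t\le\ell$, the intervals $[n/(\omega\ln^3D),\,n/(\ell\omega))$ are disjoint. Choose $\omega$ so that the corresponding interval contains no part size. Every small part then has fewer than $n/(\omega\ln^3D)$ vertices. Put $T:=\ceil{\omega\ln D}=o(k_0)$. It suffices to find an equitable $k$-coloring with $k_0\le k<k_0+T$. Take
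\[
\alpha_1:=(1-3\eta)\frac{m-1}{\ell-1}+\eta,\qquad\alpha_2:=(1-3\eta)\frac{\ell-m}{\ell-1}+\eta .
\]
Then \eqref{eq:smallcond} holds. If $m=1$, we clear the small parts with the sizes of an equitable $k_0$-coloring. What remains is independent, and we are done. So assume $m\ge2$; then $\alpha_1\ge1/\ell$ and $\kappa\alpha_1\ge(1+\eps/2)(m-1)$.

\emph{Step 1: the simplex.} Let $\cB_i$ be the family of blocks of $\cB$ in $V_i$. Put $x_i:=x(\cB_i)$ and $H:=\{i\le m:x_i\ge\sqrt\eta\}$. For $i\in H$ and $j\le m$ we have $d(\cB_i,j)\le2$, so \eqref{eq:tangent} with $t=x_i/d(\cB_i,j)$ gives
\[
c(\cB_i,j)\;\ge\;(1-10\sqrt\eta)\,\kappa\,x_i^2/d(\cB_i,j).
\]
In particular, $a_{ij}:=1/c(\cB_i,j)$ lies between two positive constants. For any probability vector $y$, the Cauchy--Schwarz inequality and \eqref{eq:frame} yield
\[
\Phi(y)\;\ge\;\frac{(\sum_{i\in H}x_i)^2}{\sum_jy_j\sum_{i\in H}x_i^2a_{ij}}
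\;\ge\;(1-10\sqrt\eta)\,\kappa\,\frac{(\alpha_1-\ell\sqrt\eta-o(1))^2}{(1+\eta)\alpha_1+o(1)}
\;\ge\;\Bigl(1+\frac\eps4\Bigr)(m-1).
\]
Put $\delta:=\eps/20$. Apply Lemma~\ref{lem:simplex} and scale its conclusion by $1-\delta$. We obtain a bounded vector $\beta$ with
\begin{equation}\label{eq:beta}
\sum_i\beta_i\;\ge\;\frac{m-1}2+\delta,
\end{equation}
such that every $v\le\beta$ with $\sum_iv_i=0$ is realized by some $\varphi$ with $\sum_ja_{ij}\varphi_{ij}\le1-\delta$ for all $i\in H$.

\emph{Step 2: the choice of $k$.} Apply Lemma~\ref{lem:small} with all sizes equal to $Q$. For $i\le m$, let $h_i\le\ell Q$ be the number of anchors in the classes that meet $V_i$, and put
\[
\nu_i:=\frac{|V_i|}n,\qquad\theta_i:=\frac{h_i}Q+\beta_i-\frac\delta{2m}.
\]
These numbers do not depend on $k$. Since $\sum_i\nu_i\le1$ and $T\nu_i\ge Tb/n\to\infty$, Lemma~\ref{lem:frac} provides an integer $k$ with $k_0\le k<k_0+T$ and
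\begin{equation}\label{eq:goodk}
\sum_{i\le m}\{k\nu_i+\theta_i\}\;\le\;\frac{m+1}2+o(1).
\end{equation}

From now on we use the $k$ sizes of an equitable $k$-coloring, all of which are at most $Q$. At most $n/Q\le k$ classes have been built. Assign a size to each, and trim the class to that size without removing any anchor. This removes $O(QT/k_0)=o(Q)$ vertices from each class. A small part $V_j$ contains at most $|V_j|/Q$ classes, so it regains $O(|V_j|T/k_0)=O(Q/\ln^2D)$ unused vertices. Lemma~\ref{lem:clean}, applied with the next sizes, now finishes clearing the small parts, using $o(Q)$ further anchors.

\emph{Step 3: distributing the remaining sizes.} Let $k_i'$ be the number of classes built so far that meet $V_i$, and let $k''$ be the number of sizes not yet used. Every size differs from $n/k=(1+o(1))Q$ by less than $1$, and $k=o(Q)$. Hence
\[
n_i=|V_i|+h_i-k_i'\,\frac nk+o(Q),\qquad\sum_{i\le m}n_i=k''\,\frac nk+o(Q).
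\]
Put $\lambda_i:=k\nu_i+\theta_i-k_i'$. Then $\lambda_i=kn_i/n+\beta_i-\delta/(2m)+o(1)$, which is positive because $kb/n\to\infty$. By \eqref{eq:beta} and \eqref{eq:goodk},
\[
\sum_i\floor{\lambda_i}\;\ge\;k''+\frac{m-1}2+\frac\delta2-\frac{m+1}2-o(1)\;>\;k''-1 .
\]
So there are integers $0\le k_i\le\lambda_i$ with sum $k''$. Give $k_i$ of the remaining sizes to $V_i$, and let $S_i$ be their sum. The numbers $v_i:=(S_i-n_i)/Q$ sum to zero, and $v_i\le\beta_i-\delta/(2m)+o(1)\le\beta_i$. Let $\varphi$ realize $v$ as in Step~1; its diagonal entries may be discarded.

\emph{Step 4: the plan.} The flow $Q\varphi$ has integer net inflows $S_i-n_i$. By the integrality theorem for network flows, there is an integer flow with the same net inflows and with values $0\le g_{ij}\le\ceil{Q\varphi_{ij}}$.

For $i\in H$, assign each block of $\cB_i$ independently to at most one index $j\ne i$, choosing $j$ with probability $a_{ij}\varphi_{ij}+\delta/m$. These probabilities sum to at most $1$. If $\cR_{ij}$ is the family assigned to $j$, then $c(\cR_{ij},j)$ has mean $\varphi_{ij}+\delta/(ma_{ij})$ and variance at most $\gamma/a_{ij}=o(1)$. By Chebyshev's inequality, some assignment has $c(\cR_{ij},j)\ge\varphi_{ij}$ for all $i\in H$ and $j\ne i$.

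Transfer $g_{ij}$ vertices from $Y_j$ to $\cR_{ij}$ for each such pair. Every donor loses $O(Q)=o(b)$ vertices, so this is a plan, and the adjusted size of $V_i$ is $S_i$. Lemma~\ref{lem:assemble} completes an equitable $k$-coloring.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:order} gives the order of $f_{\ell,\zeta}(\Delta)$ for every fixed $\zeta>1$ and all $2\le\ell\le\Delta$, but we have determined the leading constants only when $\zeta$ and $\Delta/\ell$ tend to infinity. For fixed $\zeta>2$, our upper and lower bounds on $f^*_{\ell,\zeta}$ differ by a factor $\sqrt{\zeta/(\zeta-2)}+o(1)$. We do not know the exact dependence of either constant on $\zeta$, nor the constants when $\ell$ is a fixed proportion of $\Delta$.

We have not tried to make $D_0$ small, and we make no claim about running time. The linear-time algorithm of~\cite{Mar} uses $O(\sqrt\Delta)$ colors on large bipartite graphs. It would be interesting to attain the bound of Theorem~\ref{thm:main} in linear time, given a proper $\ell$-coloring as part of the input.

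\begin{thebibliography}{9}

\bibitem{AS}
N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{ASSW}
M.~Axenovich, J.-S. Sereni, R.~Snyder and L.~Weber, \emph{Bipartite independence number in graphs with bounded maximum degree}, SIAM J. Discrete Math. \textbf{35} (2021), 1136--1148.

\bibitem{Birken}
M.~Birken, \emph{A Hajnal--Szemer\'edi theorem for skewed colorings}, arXiv:2609.18629, 2026.

\bibitem{Cha}
D.~Chakraborti, \emph{Extremal bipartite independence number and balanced coloring}, European J. Combin. \textbf{113} (2023), 103750.

\bibitem{FK}
U.~Feige and S.~Kogan, \emph{Balanced coloring of bipartite graphs}, J. Graph Theory \textbf{64} (2010), 277--291.

\bibitem{HS}
A.~Hajnal and E.~Szemer\'edi, \emph{Proof of a conjecture of P.~Erd\H{o}s}, in: Combinatorial Theory and its Applications II, North-Holland, 1970, 601--623.

\bibitem{KNP}
A.~V. Kostochka, K.~Nakprasit and S.~V. Pemmaraju, \emph{On equitable coloring of $d$-degenerate graphs}, SIAM J. Discrete Math. \textbf{19} (2005), 83--95.

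\bibitem{KPP}
A.~Kuchukova, W.~Perkins and X.~Povill, \emph{Sampling colorings with fixed color class sizes}, arXiv:2603.08259, 2026.

\bibitem{Mar}
M.~F. Marashdeh, \emph{A square-root law for equitable coloring}, arXiv:2609.25041, 2026.

\end{thebibliography}

\end{document}
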